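# Nearly tight lower bounds for online exploration of $T$-interval-connected graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the online exploration of dynamic graphs, in which an agent has to visit every vertex without knowing which edges will be present in the future. Connectivity of each snapshot is not enough for this task. Exploration becomes possible in *$T$-interval-connected graphs*, where any $T$ consecutive snapshots share a spanning tree, once the window size $T$ is large enough.

For $n$ vertices and $m$ edges, Sudo et al. showed that window size $O(\xi m+n\log^2 n)$ suffices, where $\xi=\ln n/(1+\ln(m/n))$, and that $\Omega(m)$ is necessary. For sparse graphs, this leaves a gap of order $\log^2 n$.

We show that their upper bound is essentially optimal by proving a lower bound of $\Omega(\xi m+n\log^2 n/\log\log n)$ for all $m\ge n+\sqrt n$. This determines the minimum window size up to a constant factor when $m\ge n\log n\log\log n$, and up to a factor $O(\log\log n)$ in the rest of this range. The same bound holds for the exploration time, even if the agent knows the underlying graph and sees every snapshot in full. Its second term already arises in graphs of maximum degree three.

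## 1 Introduction

A network whose links come and go is usually modelled as a sequence of graphs on a fixed vertex set, called *snapshots*. In the *exploration* problem, an agent crosses at most one present edge per step and has to visit all vertices. If the network never changes, depth-first search does this in linear time, even when the graph is unknown.

For changing networks, much depends on what the agent knows about the future. In the *offline* problem of Michail and Spirakis [MS16], the whole sequence is given in advance. With connected snapshots, the worst-case exploration time is then quadratic [EHK21]. For bounded degree it is now known up to polylogarithmic factors [BGM+25, Car26, Mei26].

In the *online* problem, a single agent can be confined forever even though every snapshot is connected [KLO10]. One remedy is to use several agents [GFMS21]. Another is to require some stability. The standard requirement is *$T$-interval connectivity*, introduced by Kuhn, Lynch and Oshman [KLO10], under which every window of $T$ steps has a connected spanning subgraph that is present throughout. Exploration under this assumption was first studied for special topologies such as rings [IW18].

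Sudo, Kitamura, Shibata, Nakamura, Tixeuil, Masuzawa and Wada [SKS+26] recently considered arbitrary topologies. They asked how large $T$ must be for one deterministic agent to succeed, and how long exploration then takes. They showed that window size $O(\xi m+n\log^2 n)$ suffices for a greedy algorithm, where
$$\xi=\xi(n,m):=\frac{\ln n}{1+\ln (m/n)} .$$
They also proved a lower bound of $\Omega(m)$, using an edge-deletion strategy that goes back to Pritchard [Pri07]. These bounds match when $m=n^{1+\Omega(1)}$. For sparser graphs they differ by a factor of up to $\log^2 n$. In particular, they leave open whether a better algorithm could explore bounded-degree graphs with a window of linear size.

We show that no such algorithm exists. The term $\xi m$ is necessary, and the term $n\log^2 n$ is necessary up to a factor $\log\log n$.

### 1.1 Our contribution

We first fix the model, following [SKS+26]. A *dynamic graph* on a simple graph $G$ is an infinite sequence $\langle G_1,G_2,\dots\rangle$ of spanning subgraphs of $G$. We call $G$ the *underlying graph*, and $n$ and $m$ always refer to $G$. An edge of $G$ need not appear in any snapshot. The dynamic graph is *$T$-interval-connected* if the intersection of any $T$ consecutive snapshots is connected. It is *$\infty$-interval-connected* if the intersection of all snapshots is connected.

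In step $t$, the agent makes an observation and then either stays or crosses an edge of $G_t$. In the model $KT_0$, it observes the identifier of its vertex, the port through which it arrived, and the ports of the present edges. In the model $KT_1$, it also observes the identifiers of its current neighbours.

Let $\psi_i(n,m)$ be the least $T$ for which some deterministic $KT_i$ algorithm explores every $T$-interval-connected graph with $n$ vertices and $m$ edges. Let $\tau(n,m)$ be the optimal worst-case exploration time of deterministic $KT_1$ algorithms on $\infty$-interval-connected graphs of this size. By [SKS+26, Theorems 1–3 and 5], each of $\psi_0$, $\psi_1$ and $\tau$ is $\Omega(m)$ and $O(\xi m+n\log^2 n)$.

Our lower bounds apply to a stronger agent. A deterministic agent is *informed* if it knows $G$ and, in step $t$, sees all of $G_1,\dots,G_t$. We say that $G$ is *$L$-hard* if it has a start vertex such that, for every informed agent,

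1. there is an $L$-interval-connected dynamic graph on $G$ in which the agent never visits some vertex, and
2. there is an $\infty$-interval-connected dynamic graph on $G$ that the agent does not explore within $L$ steps.

Our first result concerns very sparse graphs.

**Theorem 1.1.** *For every sufficiently large $n$, there is an $\Omega(n\log^2 n/\log\log n)$-hard graph with $n$ vertices, maximum degree three, and at most $n+\sqrt n$ edges.*

For comparison, an agent that is told a spanning tree common to all snapshots finishes in fewer than $2n$ steps. Our second result gives the dependence on the density.

**Theorem 1.2.** *For every sufficiently large $n$ and every $m$ with $n+\sqrt n\le m\le\binom n2$, there is an $\Omega(\xi m)$-hard graph with $n$ vertices and at most $m$ edges.*

An informed agent can simulate any $KT_0$ or $KT_1$ algorithm, and adding edges that never appear preserves hardness. Also, $\xi m=\Omega(n\log^2 n)$ when $m\ge n\log n\log\log n$. Together with the upper bound of [SKS+26], the two theorems therefore give the following.

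**Corollary 1.3.** *For $n+\sqrt n\le m\le\binom n2$, each of $\psi_0(n,m)$, $\psi_1(n,m)$ and $\tau(n,m)$ is*
$$\Omega\!\left(\xi m+\frac{n\log^2 n}{\log\log n}\right).$$
*If $m\ge n\log n\log\log n$, then all three are $\Theta\big(m\log n/\log(m/n)\big)$.*

For smaller $m$ in this range, a factor of at most $O(\log\log n)$ remains between the bounds, and we do not close it. The constants in our proofs have not been optimized.

### 1.2 Proof outline

The proof of Theorem 1.1 has five steps.

1. **Reduction to a deletion game.** It suffices to delay an agent on its way to a single target by deleting edges, while keeping the graph connected (Section 2).

2. **A pool of long paths.** The game is played on a clique with many long paths attached, called *handles*. By deleting clique edges, the adversary can wire the handles into any network it likes.

3. **Long detours.** The adversary builds switching networks of logarithmic girth. Whenever the agent is about to enter a route to the target, a switch sends that route elsewhere. Each new attempt costs the agent $\Omega(\log n)$ handle lengths, and the attempts add up to $\Omega(n\log n)$ steps.

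4. **Many routes, one survivor.** The route that is finally kept is of no further use to the adversary. It therefore defends $\Theta(\log n)$ routes at once and discards them in pairs until one is left. Each discarded pair becomes a longer handle, so only an $O(1/\log n)$ fraction of the total length is lost.

5. **Iteration.** The argument is repeated with the new handles. Their length grows by a factor $\Theta(\log n)$ each time, which allows $\Theta(\log n/\log\log n)$ repetitions.

For Theorem 1.2, one route suffices. We grow it through a Ramanujan graph of large girth, and delete nearly all edges at each of its endpoints one at a time.

The idea of deleting an edge just before the agent can use it is that of [Pri07, SKS+26]. Sudo et al. also derive their window-size bound from a deletion gadget. Those arguments give a constant number of steps per edge, whereas ours charge the length of a cycle to each deletion and, in Theorem 1.1, reuse the same vertices at many scales. Girth was previously used for *upper* bounds, both in [SKS+26] and in the analysis of the D\* navigation heuristic [MTGK05]. The deletion game itself is a connectivity-preserving relative of van Benthem's sabotage game [vB05].

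## 2 From edge deletions to window size

This section reduces both theorems to a game in which edges are only deleted.

The *deletion game* is played on a connected graph $H$ with a *target* vertex $z$. The agent starts at a vertex other than $z$. Each step begins with a *turn* of the adversary, who knows the agent's position and deletes any set of edges. The agent then stays or crosses a remaining edge.

The adversary plays *legally* if, after each of its turns, the remaining graph is connected and $z$ has degree one. We call $(H,z)$ an *$L$-trap* if, for every start vertex, the adversary has a legal strategy that keeps the agent off $z$ during the first $L$ steps.

**Lemma 2.1.** *Let $(H,z)$ be a $3L$-trap with $a$ vertices and $b$ edges, and let $n\ge 2a$. Then there is an $L$-hard graph with $n$ vertices and $n+2(b-a+1)$ edges. If $H$ has maximum degree three, and both $z$ and some other vertex have degree at most two, then this graph has maximum degree three.*

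*Proof.* Fix a vertex $o\ne z$ of $H$, of degree at most two if possible. Take disjoint copies $H^0,H^1$ of $H$, with corresponding vertices $z^i,o^i$. Add the edge $z^0z^1$, and join $o^0$ to $o^1$ by a path with $n-2a$ new inner vertices. The resulting graph has the stated size and degrees. The added edges are present in every snapshot, and the agent starts at $o^0$.

The *shadow* of the agent in $H^i$ is its position if it is in $H^i$, and $o^i$ otherwise. As long as the agent avoids $z^0$ and $z^1$, each shadow moves like an agent in the deletion game. Since the agent is deterministic, any strategy played against the shadows defines a dynamic graph step by step.

For condition 2, play the trap strategy in both copies for $L$ steps, and then keep the snapshot fixed.

For condition 1, divide time into blocks of $L$ steps, numbered $1,2,\dots$. The copy $H^0$ *rests* in the blocks divisible by $4$, and $H^1$ rests in the other even blocks. While $H^i$ rests, its present edges are exactly those of $H^i-z^i$. This graph is connected, because the adversary has a legal first turn. In each maximal run of blocks in which $H^i$ does not rest, play the trap strategy afresh in $H^i$. A run has at most $3L$ steps, so the agent never visits $z^0$ or $z^1$.

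Consider any window of $L$ steps. It meets at most one even block, so one copy, say $H^0$, is in a single run throughout. The edges of $H^0$ present throughout the window are those of its last snapshot in the window, and they form a connected spanning subgraph of $H^0$.

The window also meets at most one run of $H^1$. During that run $z^1$ is a leaf, and during a rest all of $H^1-z^1$ is present. Hence a connected spanning subgraph of $H^1-z^1$ is present throughout the window. With the added edges, the intersection of the snapshots in the window is connected. ∎

## 3 Lower bound for sparse graphs

In this section we prove Theorem 1.1. We describe the networks that the adversary builds, give its strategy for one *stage* of the game, and then iterate the stages.

We say that the deletion game is in an *$(M,\ell)$-position* if the remaining graph is the union of

- a path from $z$ to a vertex $x\neq z$, called the *trunk*,
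- a clique containing $x$, called the *pool*, and
- paths with both ends in the pool, called *handles*.

We require that the trunk and the handles are pairwise disjoint, that the trunk meets the pool only in $x$, and that each handle meets the pool only in its ends. We also require that at least $M$ handles have length at least $\ell$, and that the agent is not on the trunk.

Throughout this section, $k\ge 11$ is an integer and $q:=2k+1$.

### 3.1 Switching networks

By a theorem of Erdős and Sachs [ES63], for every $g\ge3$ there is a $4$-regular graph of girth at least $g$ with at most $3^g$ vertices. Let $F$ be such a graph for $g=2k$, and let $h\le 9^k$ be its number of vertices. Orient $F$ so that every vertex has two incoming and two outgoing arcs.

A *network* is assembled from $6hk$ handles of length at least $\ell$. It has a *switch* $(v,i)$ for each $v\in V(F)$ and $i\in\{1,\dots,k\}$, and the following paths, each with a *forward* direction.

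- For each arc $u\to v$ and each $i<k$, a *wire* runs from $(u,i)$ to $(v,i+1)$. It consists of one handle.
- Two *leads* run into each switch $(v,1)$. Each consists of $k$ handles joined by pool edges, and its first vertex is an *entry*.
- Two leads run out of each switch $(v,k)$. Each consists of $k+1$ handles joined by pool edges, and its last vertex is an *exit*.

Thus a network has $2h$ entries and $2h$ exits.

Each switch has two incoming paths, whose last vertices are its *in-terminals*, and two outgoing paths, whose first vertices are its *out-terminals*. The switch itself is the complete bipartite graph between these two pairs. To *set* the switch is to delete one of its two perfect matchings.

All edges used here are handle edges or pool edges. The adversary can therefore *build* a network by deleting every other pool edge at the ends of the chosen handles, except that entries and exits stay in the pool.

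The *skeleton* of a network is the graph whose vertices are the switches and whose edges are the wires.

**Lemma 3.1.** *The skeleton has girth at least $2k$.*

*Proof.* The projection $(v,i)\mapsto v$ sends distinct wires at a switch to distinct edges of $F$. A cycle of the skeleton is thus mapped to a closed non-backtracking walk of the same length in $F$, and such a walk contains a cycle. ∎

The *lane* of an entry is the path that starts there and runs forward through set switches for as long as possible. It ends either at an in-terminal of an unset switch or at an exit. In the latter case it is *complete*. Since a set switch is a matching, the following is immediate.

**Observation 3.2.** *Lanes of distinct entries are disjoint, and each switch lies on at most two lanes. A complete lane passes through $k$ set switches and contains $3k$ handles.*

To *advance* an incomplete lane is to set the switch at its end so that the agent is not on the part added to the lane. This is always possible, because the two settings add disjoint paths.

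### 3.2 The strategy for one stage

A stage starts from an $(M,\ell)$-position with $M\ge 6kq^2\,9^k$. The adversary builds $\gamma:=\lfloor M/(6hkq)\rfloor$ groups of $q$ networks each. All other handles are left as they are. Each group is used for $2h$ *rounds*. Since $M/(6hkq)\ge q$, the total number of rounds is
$$R:=2h\gamma\ \ge\ \Big(1-\frac1q\Big)\frac{M}{3kq}. \tag{1}$$

At the start of a round, the adversary takes one previously unused entry from each network of the current group. Let $Q$ be the set of these $q$ entries, and let $x$ be the end of the trunk. The adversary deletes all edges between $Q\cup\{x\}$ and the rest of the pool, so that these vertices leave the pool.

The entries in $Q$ and their lanes are now *live*. To *release* two live entries $a,b$ is to delete all edges of the clique $Q\cup\{x\}$ at $a$ or $b$, except $ab$. They then cease to be live. The number of live entries is always odd.

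In each turn, the adversary repeatedly applies the first applicable rule below. It ends the turn when no rule applies.

- **(R1)** If at least three entries are live, and the lane of one of them contains the agent or is complete, release this entry together with any other live entry. A lane containing the agent is treated first.
- **(R2)** If only one entry is live, advance its lane until it is complete, and append the lane to the trunk. Its exit becomes the new end $x$ of the trunk. The round ends, and the next round starts at once.
- **(R3)** If the agent is at an out-terminal of the switch at which a live lane ends, advance that lane. We call this event an *attack*.

When the last round ends, the adversary sets all remaining switches arbitrarily, and the stage is over.

### 3.3 Analysis of one stage

The *sealed set* consists of the trunk and the live lanes.

**Lemma 3.3.** *The strategy is legal, and the agent never moves into the sealed set.*

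*Proof.* At the start of a round, the agent is not on the trunk and lies on at most one live lane. Rule (R1) releases that lane first. Advancing a lane never puts the agent on it. Hence the agent is outside the sealed set for the rest of the turn, and it is not on the lane appended by (R2).

When a turn ends, all live lanes are incomplete. The only edges leaving the sealed set then join the last vertex of a live lane to the out-terminals of its switch. Since (R3) does not apply, the agent is not adjacent to the sealed set and cannot enter it in this step.

It remains to check connectivity. From any network vertex off the trunk, a forward path leads to an exit. This path avoids the trunk, because every switch that the trunk passes through is set. The exit therefore still belongs to the pool. Unused handles have their ends in the pool, and the trunk is adjacent to a live entry. So the graph is connected. Finally, $z$ remains a leaf. ∎

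**Lemma 3.4.** *Between two consecutive attacks in the same round, the agent makes at least $k\ell$ moves.*

*Proof.* Let the attacks occur at switches $\sigma$ and $\sigma'$. If the agent leaves the network of $\sigma$ in between, it traverses a whole lead, which has length at least $k\ell$.

Otherwise both attacks are in the same network. They are then on the same lane, since a network has at most one live lane. From the first attack on, this lane contains a path $P$ of the skeleton from $\sigma$ to $\sigma'$, with between $1$ and $k-1$ wires. By Lemma 3.3, the agent uses no wire of $P$.

The wires that the agent traverses completely form a walk from $\sigma$ to $\sigma'$ in the skeleton. The union of this walk and $P$ contains a cycle. By Lemma 3.1, the walk has at least $2k-(k-1)>k$ wires, each of length at least $\ell$. ∎

**Lemma 3.5.** *If the stage ends, it contains at least $Rkq/8$ attacks that are not the first of their round.*

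*Proof.* Each round has $(q-1)/2$ releases. At most one of them is caused by the agent lying on a lane, and each of the others involves a complete lane. Thus at least $R(q-3)/2$ lanes are complete when the last round ends. By Observation 3.2, at least $Rk(q-3)/4$ switches have been set by then.

Each of these switches was set by (R2) or in an attack, and (R2) sets at most $k$ switches per round. After discarding the first attack of each round, the number of attacks is at least
$$\frac{Rk(q-3)}4-Rk-R\ \ge\ \frac{Rk(q-11)}4\ \ge\ \frac{Rkq}8,$$
where the last inequality uses $q\ge 23$. ∎

We now combine these facts.

**Lemma 3.6.** *If a stage starting from an $(M,\ell)$-position ends, then it lasts at least $kM\ell/30$ steps and ends in an $(M',6k\ell)$-position with*
$$M'\ge\Big(1-\frac1q\Big)^2\frac{M}{6k}.$$

*Proof.* By Lemmas 3.4 and 3.5 and by (1), the number of steps is at least
$$\frac{Rkq}{8}\cdot k\ell\ \ge\ \Big(1-\frac1q\Big)\frac{kM\ell}{24}\ \ge\ \frac{kM\ell}{30}.$$

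At the end of the stage, all switches are set and all entries have been used. The complete lanes therefore partition the vertices of the networks. Each lane either lies on the trunk or belongs to a released pair $a,b$.

The two lanes of such a pair, together with the edge $ab$, form a path of length at least $6k\ell$. Its ends are exits that are still in the pool, and its inner vertices have degree two. It is thus a handle. There are $R(q-1)/2$ new handles, and (1) gives the bound on $M'$. The last end of the trunk is still in the pool, and the agent is not on the trunk. ∎

### 3.4 Iterating the stages

For $\ell\ge2$, define the graph $H(M,\ell)$ as follows. Take $M$ disjoint paths of length $\ell$ and two further vertices $x_1,x_2$. Make a clique of $x_1$, $x_2$ and the $2M$ ends of the paths. Finally, add a vertex $z$ adjacent to $x_1$ and $x_2$.

**Lemma 3.7.** *For all sufficiently large $M$ and all $\ell\ge2$, the pair $(H(M,\ell),z)$ is an $\Omega(M\ell\log^2M/\log\log M)$-trap.*

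*Proof.* Put
$$k:=\Big\lfloor\frac{\log_2M}{10}\Big\rfloor,\qquad P:=\Big\lfloor\frac{\log_2M}{3\log_2(6k)}\Big\rfloor .$$
For large $M$, we have $k\ge11$, $P\le k$, $(6k)^P\le M^{1/3}$ and $6kq^29^k\le M^{2/3}/e$.

The adversary first deletes one edge at $z$, keeping an edge $zx_i$ such that the agent is not at $x_i$. This gives an $(M,\ell)$-position. It then plays $P$ stages, starting each in the turn in which the previous one ends.

By Lemma 3.6 and induction, after $p\le P$ stages the game is in an $(M_p,\ell_p)$-position with $\ell_p=(6k)^p\ell$ and
$$M_p\ell_p\ \ge\ \Big(1-\frac1{2k+1}\Big)^{2p}M\ell\ \ge\ \frac{M\ell}{e}.$$
In particular, $M_p\ge M^{2/3}/e$, so the next stage can be played.

Each stage either never ends or lasts at least $kM\ell/(30e)$ steps. By Lemma 3.3, the agent is kept off $z$ for at least $PkM\ell/(30e)$ steps, which is the claimed bound. ∎

**Proof of Theorem 1.1.** Let $M:=\lfloor n^{1/5}\rfloor$ and $\ell:=\lfloor n/(4M)\rfloor$. In $H(M,\ell)$, replace each clique vertex by a path with one vertex for each incident edge. The new graph has maximum degree three. Both $z$ and the inner vertices of the handles have degree two.

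The new graph is a trap with the same parameter. Indeed, the adversary never deletes the new edges, and it plays against the image of the agent under their contraction.

This graph has $a=M\ell+O(M^2)\le n/2$ vertices. Its number $b$ of edges satisfies $b-a+1=O(M^2)\le\sqrt n/2$. Since $M\ell=\Theta(n)$ and $\log M=\Theta(\log n)$, the theorem follows from Lemmas 3.7 and 2.1. ∎

## 4 Lower bound in terms of the density

In this section we prove Theorem 1.2. We first show that every regular expander of large girth yields a trap, and then choose the expander according to $n$ and $m$.

### 4.1 Traps from expanders

Let $X$ be a connected $d$-regular graph with $N$ vertices and girth $g$, whose second largest adjacency eigenvalue satisfies $\lambda_2\le d/5$. We assume that $d$ exceeds a sufficiently large absolute constant.

The graph $X$ has a dominating set of size at most $N(1+\ln(d+1))/(d+1)$ [AS16, Theorem 1.2.2]. In a connected graph, every dominating set lies in a connected dominating set at most three times as large [DM82]. We may thus fix a connected dominating set $B$ with $|B|\le N/10$.

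For $W\subseteq V(X)$, let $C(W)$ be the set that remains of $X-W$ after repeatedly removing vertices of degree less than $d/4$. It is the largest subset of $V(X)\setminus W$ that induces minimum degree at least $d/4$. In particular, it can only shrink when $W$ grows.

**Lemma 4.1.** *We have $|C(W)|\ge N-3|W|$. Moreover, the subgraph induced by $C(W)$ remains connected after the removal of any two vertices.*

*Proof.* Consider the number of edges between removed and remaining vertices. It is at most $d|W|$ initially. Each further removal lowers it by more than $3d/4-d/4=d/2$, so there are at most $2|W|$ further removals.

After two vertices are removed from $C(W)$, every component has minimum degree at least $d/4-2>d/5$. If there were two components, their indicator vectors would span a two-dimensional space on which the Rayleigh quotient of $X$ exceeds $d/5$. This contradicts $\lambda_2\le d/5$. ∎

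**Lemma 4.2.** *Let $H$ be obtained from $X$ by adding a vertex $z$ adjacent to two vertices of $C(B)$. Then $(H,z)$ is a $\lfloor Ndg/100\rfloor$-trap.*

*Proof.* The adversary maintains a set $W\supseteq B$ and a path $S$ from $z$ to an *active* vertex $v$, with the following properties.

- The path $S$ avoids $B$ and the agent, and $V(S)\cap C(W)=\{v\}$.
- No edge of $X$ with both ends outside $S$ has been deleted.
- Apart from the edges of $S$, the only remaining edges at vertices of $S$ are some edges from $v$ to $C(W)$. We call them *open*, and there is at least one.

Since $B$ is a connected dominating set, these properties imply that the remaining graph is connected and that $z$ is a leaf.

Initially $W=B$, and $S$ is an edge from $z$ to a vertex not occupied by the agent. Whenever a vertex becomes active, all its edges to $C(W)$ are open, and there are at least $d/4$ of them. Whenever the agent is at an end $u$ of an open edge $uv$, the adversary deletes that edge. We again call this an *attack*. It ensures that the agent never enters $S$.

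Suppose that an attack at $u$ leaves a single open edge $vw$. In the same turn, the adversary extends $S$ as follows. Let $W':=W\cup\{v\}$. Provided that $|C(W')|\ge2$, Lemma 4.1 gives a path in $C(W)\setminus\{u,v\}$ from $w$ to $C(W')\setminus\{u\}$. Take a shortest such path. Its last vertex $v'$ is its only vertex in $C(W')$, and none of its edges has been deleted.

The adversary appends $vw$ and this path to $S$, replaces $W$ by $W'$, and makes $v'$ active. It then deletes the edges at the new vertices of $S$ that are neither on $S$ nor between $v'$ and $C(W')$. This restores the three properties. If the agent is at an end of a new open edge, the corresponding attack takes place in the same turn.

By Lemma 4.1, the first $\lfloor N/5\rfloor$ extensions are possible, because
$$|C(W')|\ge N-3\Big(\frac N{10}+\frac N5\Big)=\frac{N}{10}\ge2 .$$
Before each extension, the active vertex $v$ is attacked at least $d/4-1$ times. Between two consecutive attacks on $v$, the agent walks in $X-v$ from one neighbour of $v$ to another. This takes at least $g-2\ge g/3$ steps. Hence the agent is kept off $z$ for at least
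$$\Big\lfloor\frac N5\Big\rfloor\Big(\frac d4-2\Big)\frac g3\ \ge\ \frac{Ndg}{100}$$
steps. ∎

### 4.2 Choosing the expander

We use the Ramanujan graphs of Lubotzky, Phillips and Sarnak [LPS88]. For primes $p,r\equiv1\pmod4$ with $r>p^8$, they construct a connected $(p+1)$-regular graph on $r(r^2-1)/2$ or $r(r^2-1)$ vertices, with girth at least $2\log_p r$ and $\lambda_2\le2\sqrt p$.

**Proof of Theorem 1.2.** By Lemmas 4.2 and 2.1, a graph $X$ as in Section 4.1 with $N+1\le n/2$ yields an $\Omega(Ndg)$-hard graph with $n$ vertices and at most $n+Nd$ edges. Let $c$ be a sufficiently large constant. We distinguish three cases.

*Case 1: $m<cn$.* Here $\xi m=O(n\log n)$, so Theorem 1.1 applies.

*Case 2: $cn\le m<n^{31/30}$.* By the prime number theorem for arithmetic progressions, there are primes $p,r\equiv1\pmod4$ with
$$\frac m{4n}\le p\le\frac m{2n},\qquad \frac12\Big(\frac n3\Big)^{1/3}\le r\le\Big(\frac n3\Big)^{1/3}.$$
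For large $n$ we have $r>p^8$. Let $X$ be the corresponding Ramanujan graph, of degree $d=p+1$. Then $\lambda_2\le d/5$, $N\le n/3$, $Nd=\Omega(m)$ and $g=\Omega(\xi)$. Moreover, $n+Nd\le 4n/3+m/6\le m$.

*Case 3: $m\ge n^{31/30}$.* Here $\xi\le30$. Let $X$ be the complete graph on $N=\lfloor\sqrt m/2\rfloor$ vertices, for which $\lambda_2=-1$. Then $N+1\le n/2$, $n+Nd\le m$ and $Ndg=\Omega(m)$. This case recovers the $\Omega(m)$ bound of [SKS+26]. ∎

## 5 Conclusion

We have shown that the greedy algorithms of [SKS+26] need an essentially optimal window size, and that their $KT_1$ exploration time is essentially optimal as well. For $m\ge n\log n\log\log n$, both quantities are $\Theta(m\log n/\log(m/n))$. For bounded-degree graphs, both lie between $\Omega(n\log^2n/\log\log n)$ and $O(n\log^2n)$. Knowing the underlying graph and seeing the whole network do not help to beat these lower bounds.

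The remaining factor $\log\log n$ has a clear source. The upper bound charges $O(n\log n)$ steps to every dyadic scale of detour lengths. Our adversary forces this cost at only one scale in every $\Theta(\log\log n)$, because each stage lengthens the handles by a logarithmic factor. Stages of the same cost with a constant growth factor would close the gap.

It would also be interesting to determine the window size for planar graphs, which cannot contain our high-girth networks, and for randomized agents facing an oblivious adversary.
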